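# On likelihood inference for the smoothness, anisotropy and nugget in Gaussian spatial process models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator in the Matérn model with measurement error under infill asymptotics, when the nugget, variance, decay, smoothness and geometric anisotropy are all unknown. For scattered sites in any dimension, we prove that the estimator of the microergodic parameters is consistent and asymptotically normal. No assumption on the eigenvalues of the covariance matrix is needed. When the sites have a limiting density, we obtain the limiting covariance in closed form and show that the estimator is efficient. We also prove a Bernstein–von Mises theorem.

## 1. Introduction

A Gaussian process with a nugget is the standard model for measurements taken at scattered sites. Once the trend is removed, the measurement at a site $s$ of a compact set $S\subset\mathbb R^d$ is written as
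$$y(s)=w(s)+\epsilon(s),\tag{1}$$
where $w$ is a centred stationary Gaussian process and the errors $\epsilon(s)$ are independent $N(0,\tau^2)$ variables, independent of $w$. In applications $w$ usually has a Matérn covariogram, and its parameters are fitted together with $\tau^2$ by maximum likelihood.

This article describes that estimator as the number $n$ of sites in $S$ grows. Our starting point is Tang, Zhang and Banerjee (2021). For the isotropic model with $d\le3$, known smoothness $\nu$ and a fixed decay parameter, they obtained the rate $n^{1/2}$ for the nugget and $n^{1/(2+4\nu/d)}$ for the microergodic parameter. Their consistency theorem for the latter, and their central limit theorem, rest on two conjectures about eigenvalues; the central limit theorem also requires a regular grid. We remove these conditions, allow every $d$, and estimate the smoothness, the anisotropy and the decay as well.

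Zhang (2004) showed that the variance and decay cannot be separated when $d\le 3$. Anderes (2010) separated them for $d\ge5$; for $d=4$ see Bolin and Kirchner (2023) and Pillai (2026). Without a nugget, Kaufman and Shaby (2013) allowed an estimated decay parameter. Simas and Wallin (2026) proved local asymptotic normality for scale and smoothness from noiseless data on a grid, with the other parameters held fixed. Castruccio (2026) gave asymptotically normal closed-form estimators for continuous or gridded data, when the shape of the anisotropy is known.

With a nugget, Chen, Simpson and Ying (2000) treated the Ornstein–Uhlenbeck process. Loh and Sun (2023) constructed consistent estimators from quadratic variations, and Li, Sun and Zhu (2024) derived posterior contraction rates. Qaqish, Banerjee and Li (2026a) developed likelihood theory for the squared exponential kernel. The closest work is Qaqish et al. (2026b), which proves asymptotic normality of the joint maximum likelihood estimator, range included, in the isotropic Matérn model with noisy scattered data. We know that paper only from the account in Castruccio (2026), which does not list it among those that estimate the smoothness. We therefore claim no novelty for the rates or the normality in the isotropic model with known $\nu$. To our knowledge, the results with unknown smoothness and anisotropy, their explicit limiting covariance, and the Bernstein–von Mises theorem are new.

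We take $w$ to have covariogram
$$K_\theta(s)=\frac{\sigma^2(\phi|s|_\Omega)^\nu}{2^{\nu-1}\Gamma(\nu)}\,\mathcal K_\nu(\phi|s|_\Omega),\qquad |s|_\Omega^2=s^\top\Omega^{-1}s .$$
Here $\mathcal K_\nu$ is the modified Bessel function and $\Omega$ is positive definite with $\det\Omega=1$. Put $\kappa=\sigma^2\phi^{2\nu}$, $\alpha=\nu+d/2$ and $\theta=(\tau^2,\kappa,\nu,\Omega,\phi)$. Then $K_\theta(s)=(2\pi)^{-d}\int f_\theta(\xi)e^{i\xi\cdot s}d\xi$, where
$$f_\theta(\xi)=\kappa\gamma_\nu\,q_\theta(\xi)^{-\alpha},\qquad q_\theta(\xi)=\phi^2+\xi^\top\Omega\xi,\qquad\gamma_\nu=2^d\pi^{d/2}\Gamma(\alpha)/\Gamma(\nu).\tag{2}$$

We first compute the traces that govern the likelihood, and from them the Fisher information. Consistency (Theorem 2.3), asymptotic normality (Theorem 2.4, our main result) and the posterior limit (Theorem 2.5) follow. We close with some open questions.

## 2. Asymptotic theory for estimation

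### 2.1. Set-up and sampling designs

The parameter set $\Theta$ is a product of compact intervals in $(0,\infty)$ for $\tau^2,\kappa,\nu,\phi$ and a compact set of matrices $\Omega$. The true value $\theta_0$, with law $P_0$, lies in its relative interior. Either of $\nu$ and $\Omega$ may instead be fixed at its true value, in which case the corresponding coordinates are deleted throughout. Let $\alpha_-$ and $\alpha_+$ be the extreme values of $\alpha$ on $\Theta$, so that $\alpha_->d/2$.

The sites $s_1,\dots,s_n\in S$ may change with $n$. The data $y$ have covariance $V_\theta=\tau^2I+\{K_\theta(s_j-s_k)\}$. Write $V_0=V_{\theta_0}$, and let
$$\Lambda(\theta)=-\tfrac12\log\det(V_0^{-1}V_\theta)-\tfrac12y^\top(V_\theta^{-1}-V_0^{-1})y$$
be the log-likelihood ratio. The estimator $\hat\theta$ maximizes $\Lambda$ over $\Theta$. When $d\le3$ we allow more: $\hat\phi$ may be any statistic with values in the interval for $\phi$, such as a wrong constant, and the other components maximize $\Lambda$ given $\hat\phi$.

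Let $\mu_n=n^{-1}\sum_j\delta_{s_j}$. For a bin width $h_n=o(n^{-1/(2\alpha_-)})$, let $p_n$ be the histogram that equals $\mu_n(Q)/h_n^d$ on each half-open cell $Q$ of the grid $h_n\mathbb Z^d$.

**Assumption 1.** For some such $h_n$, some open cube $Q_0\subset S$ and some $c_0>0$, we have $p_n\ge c_0$ on every cell contained in $Q_0$, for all large $n$.

**Assumption 2.** For some such $h_n$, there are an open set $U\subset S$ with $|S\setminus U|=0$ and a continuous $p:U\to(0,\infty)$ such that $p_n\to p$ locally uniformly on $U$ and $\mu_n(S)\to\int_Up$.

Assumption 1 holds whenever the fill distance in some cube is $O(n^{-1/d})$. No separation between sites is required. Assumption 2 implies Assumption 1 and the weak convergence of $\mu_n$ to $p\,ds$. It holds for regular grids. It also holds almost surely for independent sites with density $p$, by Bernstein's inequality with $h_n^d=(\log n)^2/n$.

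We shall also apply Assumption 2 to designs with fewer than $n$ sites, keeping the factor $1/n$ in $\mu_n$. Under Assumption 1 we may suppose that $nh_n^d\to\infty$, after multiplying $h_n$ by a slowly growing integer. Keep $\lceil c_0nh_n^d\rceil$ sites in each cell contained in $Q_0$, and discard all other sites. This *thinned design* satisfies Assumption 2 with $S=\overline{Q_0}$, $U=Q_0$ and $p\equiv c_0$.

Below, $n$ is large, and the constants $c,C>0$ depend on neither $n$ nor $\theta\in\Theta$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat g(\xi)=\int g(s)e^{-i\xi\cdot s}ds$. For functions $\|\cdot\|$ is the $L^2(\mathbb R^d)$ norm, and for matrices $\|\cdot\|_r$ is the Schatten $r$-norm.

### 2.2. Trace asymptotics

Fix $\theta$ and drop it from the notation. Define
$$R=R(\theta)=(n\kappa\gamma_\nu/\tau^2)^{1/(2\alpha)},\qquad t(\xi)=\frac{nf(\xi)}{\tau^2}=\Big(\frac{q(\xi)}{R^2}\Big)^{-\alpha},\qquad\rho(\xi)=\Big(1+\frac{|\xi|}R\Big)^{-2\alpha_-}.$$
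Thus $R$ is the frequency at which noise overtakes signal. Uniformly on $\Theta$, we have $cn^{1/(2\alpha_+)}\le R\le Cn^{1/(2\alpha_-)}$, and so $R^d=o(n)$.

Let $e_\xi=(e^{i\xi\cdot s_j})_j$, $b_\xi=f(\xi)^{1/2}V^{-1/2}e_\xi$ and $\Pi(\xi',\xi)=b_{\xi'}^*b_\xi$. For a real even function $u$, set
$$B[u]=(2\pi)^{-d}\int u(\xi)\,b_\xi b_\xi^*\,d\xi .$$
This is $V^{-1/2}MV^{-1/2}$, where $M$ is the matrix generated by the signed spectral density $uf$. In particular $B[1]=I-\tau^2V^{-1}\le I$. Let $G_\xi\in L^2$ have Fourier transform $\hat G_\xi(\zeta)=\Pi(\xi+\zeta,\xi)$. Then
$$\operatorname{tr}(B[u]B[v])=(2\pi)^{-2d}\iint u(\xi)v(\xi+\zeta)\,|\hat G_\xi(\zeta)|^2\,d\zeta\,d\xi .\tag{3}$$
Since $f\asymp\langle\xi\rangle^{-2\alpha}$, uniformly on $\Theta$ we have
$$\{f(\xi)/f(\xi+\zeta)\}^{\pm1}\le C\langle\zeta\rangle^{2\alpha_+},\qquad f(\xi)/f(\xi+\zeta)\to1\ \text{ as }|\xi|\to\infty\text{ with }\zeta\text{ fixed}.\tag{4}$$

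The diagonal of $\Pi$ is the ridge leverage function of Avron et al. (2017), from whom we take the idea of bounding it variationally.

**Lemma 1.** *The following hold for every design.*

*(a) We have*
$$\Pi(\xi,\xi)=\min_{m\in H^\alpha}\Big\{(2\pi)^{-d}\!\int\frac{f(\xi)}{f(\xi+\zeta)}|\hat m(\zeta)|^2d\zeta+t(\xi)\!\int|1-m|^2d\mu_n\Big\},\tag{5}$$
*and the minimizer satisfies $\{f(\xi)/f(\xi+\zeta)\}^{1/2}\hat m(\zeta)=\hat G_\xi(\zeta)$.*

*(b) $\|G_\xi\|^2\le\Pi(\xi,\xi)\le C\min\{1,t(\xi)\}\le C\rho(\xi)$.*

*(c) $\|B[u]\|_r^r\le C\int|u|^r\rho$ for $1\le r<\infty$, and $\|B[u]\|_\infty\le\sup|u|$.*

*Proof.* The reproducing kernel Hilbert space of $K$ has squared norm $(2\pi)^{-d}\int|\hat g|^2/f$. By the kernel ridge regression identity, $e_\xi^*V^{-1}e_\xi$ is the minimum over $g$ of this squared norm plus $\tau^{-2}\sum_j|g(s_j)-e^{i\xi\cdot s_j}|^2$. The minimizer is $g=\sum_j(V^{-1}e_\xi)_jK(\cdot-s_j)$, so $\hat g(\xi')=f(\xi')e_{\xi'}^*V^{-1}e_\xi$. Substituting $g=e^{i\xi\cdot s}m$ and multiplying by $f(\xi)$ gives (a).

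At the minimizer, the first term in (5) equals $\|G_\xi\|^2$. Fix $\chi\in C_c^\infty$ equal to one on $S$. Trying $m=0$ and $m=\chi$ in (5), and using (4), gives (b).

For (c), let $(v_j)$ be an orthonormal eigenbasis of $B[u]$. The $j$th eigenvalue is the integral of $u$ against $(2\pi)^{-d}|b_\xi^*v_j|^2d\xi$. This measure has mass at most one, because $B[1]\le I$. Apply Jensen's inequality, sum over $j$, and use (b). ∎

Next we need a sampling inequality with leading constant one. Its proof uses local polynomial approximation, as is customary in scattered data approximation (Wendland, 2005).

**Lemma 2.** *Under Assumption 2, let $U'$ be open with compact closure in $U$. There are $\varepsilon_n\to0$ such that, for all $\alpha\in[\alpha_-,\alpha_+]$ and $g\in H^\alpha(\mathbb R^d)$,*
$$\|g\|_{L^2(U',\,p\,ds)}\le(1+\varepsilon_n)\|g\|_{L^2(\mu_n)}+\varepsilon_nn^{-1/2}\|g\|_{H^\alpha}.$$

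*Proof.* Fix an integer $k\ge\alpha_+$. We claim that, on the cells $Q$ of any grid $\ell\mathbb Z^d$, there are polynomials $g_Q$ of degree less than $k$ with
$$\sum_Q\ell^d\sup_Q|g-g_Q|^2\le C\ell^{2\alpha}\int|\xi|^{2\alpha}|\hat g|^2.\tag{6}$$
By scaling, take $\ell=1$. Every $v\in H^{\alpha_-}$ satisfies $\sum_Q\sup_Q|v|^2\le C\|v\|_{H^{\alpha_-}}^2$. Indeed, the reproducing kernel of $H^{\alpha_-}$ decays exponentially, so its Gram matrix at one point per cell has bounded row sums. Split $g=g_0+g_1$, where $\hat g_0=\hat g\,1_{\{|\xi|\le1\}}$, and let $g_Q$ be a Taylor polynomial of $g_0$ on $Q$. Applying the inequality to $g_1$ and to the $k$th derivatives of $g_0$ proves (6).

Choose integers $M_n\to\infty$ with $\ell=M_nh_n=o(n^{-1/(2\alpha_-)})$. The $\ell$-cells that meet $U'$ lie in a fixed compact subset of $U$, on which $c\le p\le C$ and $p_n/p\to1$ uniformly. By equivalence of norms on polynomials, the oscillation of $|g_Q|^2$ over an $h_n$-cell in $Q$ is at most $CM_n^{-1}\ell^{-d}\int_Q|g_Q|^2$. Therefore
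$$\int_Q|g_Q|^2d\mu_n=(1+o(1))\int_Q|g_Q|^2p\,ds,$$
uniformly over these cells and over the polynomials. Both measures give $Q$ mass at most $C\ell^d$. By (6), replacing $g$ by the $g_Q$ changes either norm on the union of these cells by at most $C\ell^\alpha\|g\|_{H^\alpha}$. Finally, $\ell^\alpha\le\ell^{\alpha_-}=o(n^{-1/2})$. ∎

The next lemma is the key step. It determines $\Pi$ off the diagonal as well as on it. A similar local profile underlies the leverage score approximation of Chen and Yang (2021).

**Lemma 3.** *Under Assumption 2, let $\theta_n\in\Theta$, $|\xi_n|\to\infty$ and $t_n=t(\xi_n)\to t\in(0,\infty]$. Then $G_{\xi_n}\to m_t$ in $L^2(\mathbb R^d)$, where*
$$m_t=\frac{tp}{1+tp}\,1_U\quad(t<\infty),\qquad m_\infty=1_U .$$

*Proof.* Write $G_n=G_{\xi_n}$, let $m_n$ be the minimizer in (5), and put $E_n=\int|1-m_n|^2d\mu_n$. Then
$$\Pi(\xi_n,\xi_n)=\|G_n\|^2+t_nE_n\le C.$$
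It suffices to treat a subsequence along which $G_n\to G$ weakly. By (4) and dominated convergence, $\{f(\xi_n+\cdot)/f(\xi_n)\}^{1/2}\hat v\to\hat v$ in $L^2$ for each $v\in C_c^\infty$. Lemma 1(a) then shows that $m_n\to G$ as distributions.

The function $g_n=e^{i\xi_n\cdot s}(\chi-m_n)$ satisfies $\|g_n\|_{H^\alpha}^2\le C/f(\xi_n)\le Cn$, and $|g_n|=|1-m_n|$ on $S$. Lemma 2 gives
$$\|1-m_n\|_{L^2(U',\,p\,ds)}\le(1+o(1))E_n^{1/2}+o(1).$$
Thus $m_n$ is bounded in $L^2(U')$ and converges weakly there to $G$. Letting $U'$ increase to $U$, we obtain
$$\int_U|1-G|^2p\le\liminf E_n.\tag{7}$$

Suppose $t<\infty$, and let $\Phi(m)=\|m\|^2+t\int_U|1-m|^2p$. Its unique minimizer in $L^2$ is $m_t$. Inserting a fixed $m\in C_c^\infty$ in (5) gives $\limsup\Pi(\xi_n,\xi_n)\le\Phi(m)$. Since $C_c^\infty$ is dense in $L^2((1+p1_U)ds)$, the same bound holds with $m_t$ in place of $m$. By (7),
$$\Phi(G)\le\limsup\|G_n\|^2+t\int_U|1-G|^2p\le\Phi(m_t).$$
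Hence $G=m_t$ and $\limsup\|G_n\|\le\|G\|$, so the convergence is strong.

Suppose $t=\infty$. Then $E_n\to0$, so $G=1$ on $U$ by (7). Inserting in (5) smooth functions that equal one on $S$ gives $\limsup\|G_n\|^2\le|S|=|U|\le\|G\|^2$. Hence $G=1_U$, and the convergence is again strong. ∎

**Theorem 2.1.** *Suppose Assumption 2 holds and $\theta_n\to\theta$ in $\Theta$. Compute $R$ and $B[\cdot]$ at $\theta_n$.*

*(a) If $u_n(R\,\cdot)\to u$ and $v_n(R\,\cdot)\to v$ in $L^2((1+|z|)^{-2\alpha_-}dz)$, then*
$$R^{-d}\operatorname{tr}(B[u_n]B[v_n])\to(2\pi)^{-d}\int_U\int_{\mathbb R^d}u(z)v(z)\Big\{\frac{p(s)}{p(s)+(z^\top\Omega z)^\alpha}\Big\}^2dz\,ds .$$

*(b) If $d=4$, then $\operatorname{tr}(B[1/q]^2)=(1+o(1))\,|S|\log R/(8\pi^2)$.*

*Proof.* (a) By Lemma 1(c), the left side is a uniformly bounded bilinear form in $u_n(R\,\cdot)$ and $v_n(R\,\cdot)$ on the weighted space. The right side is also bounded there, since its $s$-integral is at most $\min\{|U|,(z^\top\Omega z)^{-\alpha}\}$ times $|uv|$. We may therefore take $u_n(R\,\cdot)=u$ and $v_n(R\,\cdot)=v$, both continuous with compact support in $\mathbb R^d\setminus\{0\}$. By (3), the left side equals
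$$(2\pi)^{-d}\int u(z)\Big[(2\pi)^{-d}\int v(z+\zeta/R)\,|\hat G_{Rz}(\zeta)|^2d\zeta\Big]dz .$$
The bracket is bounded. By Lemma 3 it tends to $v(z)\|m_t\|^2$ with $t=(z^\top\Omega z)^{-\alpha}$. Dominated convergence proves (a).

(b) Put $u=1/q$. By (3) and the symmetry of $|\Pi|$,
$$\operatorname{tr}(B[u]^2)=(2\pi)^{-4}\!\int u(\xi)^2\|G_\xi\|^2d\xi-\tfrac12(2\pi)^{-8}\!\iint\{u(\xi)-u(\xi+\zeta)\}^2|\hat G_\xi(\zeta)|^2d\zeta\,d\xi .$$
On the shell $\log n\le|\xi|\le R/\log n$, Lemma 3 gives $G_\xi\to1_U$ uniformly. The integral of $u^2$ over the shell is $(2\pi^2+o(1))\log R$, and the integral of $u^2\rho$ over its complement is $O(\log\log n)$. So the first term has the stated asymptotics.

In the second term, the region $|\zeta|\le M$ contributes at most $C_M\int\langle\xi\rangle^{-6}d\xi<\infty$. By symmetry, the region $|\zeta|>M$ contributes at most
$$C\int u(\xi)^2\int_{|\zeta|>M}|\hat G_\xi(\zeta)|^2d\zeta\,d\xi\le C\Big\{\int_{|\zeta|>M}|\widehat{1_U}|^2+o(1)\Big\}\log R .$$
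Let $n\to\infty$ and then $M\to\infty$. ∎

### 2.3. The Fisher information

From now on $R=R(\theta_0)$, so that $R^{d/2}\asymp n^{1/(2+4\nu_0/d)}$. Scale and smoothness are nearly confounded. As in the noiseless problems of Stein (1999, Section 6.7) and Brouste and Fukasawa (2018), they require a joint normalization. Define
$$\beta=\log\frac{\kappa\gamma_\nu}{\kappa_0\gamma_{\nu_0}}-2(\nu-\nu_0)\log R,\qquad A=\log(\Omega_0^{-1/2}\Omega\,\Omega_0^{-1/2}),\qquad\psi=\phi^2 .$$
We identify $A$ with its coordinates in a Frobenius-orthonormal basis $(E_k)$ of the trace-free symmetric matrices. In the coordinates $\vartheta=(\eta,\psi)$, where $\eta=(\tau^2,\beta,\nu,A)$,
$$f_\theta(\xi)=\tau_0^2\,n^{-1}e^\beta\{q_\theta(\xi)/R^2\}^{-\alpha}.\tag{8}$$
The rates will be
$$D_{\tau^2}=n^{1/2},\qquad D_\beta=D_\nu=D_A=R^{d/2},\qquad D_\psi=\begin{cases}1,&d\le3,\\(\log R)^{1/2},&d=4,\\R^{(d-4)/2},&d\ge5.\end{cases}$$
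Call a coordinate *estimable* unless it is $\psi$ and $d\le3$. Let $D$ be the diagonal matrix of the rates of the estimable coordinates.

Put $\delta=\min\{(1-d/(2\alpha_-))/8,\ 1/(16\alpha_+)\}$. Let $\Theta_n$ be the box on which each coordinate of $\eta$ is within $n^{-\delta}$ of its true value, while $\psi$ ranges over its whole interval. Uniformly on $\Theta_n$ we have $(\tau^2,\kappa,\nu,\Omega)\to(\tau_0^2,\kappa_0,\nu_0,\Omega_0)$ and $R(\theta)/R\to1$. In particular $\Theta_n\subset\Theta$.

For a coordinate $a$ and $1\le r\le\infty$, define $e_a(r)$ as follows:

- $e_{\tau^2}(r)=n^{1/r}$;
- for $a\in\{\beta,\nu,A\}$, $e_a(r)=R^{d/r}$ if $r<\infty$, and $e_a(\infty)=\log n$;
- $e_\psi(r)=(\int\langle\xi\rangle^{-2r}\rho)^{1/r}$ if $r<\infty$, and $e_\psi(\infty)=1$.

Direct integration gives
$$e_a(2)\le CD_a,\qquad e_a(3)\le CD_a^{2/3},\qquad e_a(\infty)=o(D_a)\ \text{ for estimable }a.\tag{9}$$
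For a list $\mathbf a=(a_1,\dots,a_k)$ of coordinates, write $\partial_{\mathbf a}=\partial_{a_1}\cdots\partial_{a_k}$ and $B_{\mathbf a}=V_\theta^{-1/2}(\partial_{\mathbf a}V_\theta)V_\theta^{-1/2}$.

**Lemma 4.** *Fix $\mathbf a$ and $r_1,\dots,r_k\in[1,\infty]$, and put $e=\prod_ie_{a_i}(r_i)$. For every design, uniformly on $\Theta_n$:*

*(a) $\|B_{\mathbf a}\|_r\le Ce$ if $1/r=\sum1/r_i\le1$;*

*(b) $|\partial_{\mathbf a}E_0\Lambda|\le Ce$ if $\sum1/r_i=1$;*

*(c) $\|\partial_{\mathbf a}(\Lambda-E_0\Lambda)\|_{L^j(P_0)}\le C_je$ for every $j<\infty$, if $\sum1/r_i=1/2$.*

*Proof.* If $\mathbf a$ contains $\tau^2$, then $B_{\mathbf a}$ is $V^{-1}$ or zero, and (a) is clear. Otherwise $B_{\mathbf a}=B[u]$ with $u=\partial_{\mathbf a}f/f$. By (8), $|u|\le C\prod_iw_{a_i}$, where $w_\psi=\langle\xi\rangle^{-2}$ and $w_a=1+|\log(\langle\xi\rangle/R)|$ for the other coordinates. For the latter weights, $\int w_a^r\rho\le C_rR^d$.

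Split $u$ at $|\xi|=n^{1/\nu_-}$, where $\nu_-=\alpha_--d/2$. On the inner region $w_a\le Ce_a(\infty)$, so Lemma 1(c) and Hölder's inequality give the bound $Ce$. Since $\Pi(\xi,\xi)\le Cnf(\xi)$, the outer part has trace norm at most $Cn\cdot n^{-2}(\log n)^k\le Ce$. This proves (a).

For $v\neq0$, (a) gives $|\partial_a\log v^\top V_\theta v|\le Ce_a(\infty)$. Integrating across $\Theta_n$ shows that $cV_0\le V_\theta\le CV_0$. Thus $T=V_\theta^{-1/2}V_0^{1/2}$ is bounded in operator norm. Write $y=V_0^{1/2}Z$ with $Z$ standard normal. Differentiation yields
$$\partial_{\mathbf a}\Lambda=\operatorname{tr}W'+Z^\top T^\top WTZ,$$
where $W$ and $W'$ are fixed linear combinations of products $B_{\mathbf a_1}\cdots B_{\mathbf a_l}$ whose lists partition $\mathbf a$. By (a) and Hölder's inequality for Schatten norms, $\|W\|_r+\|W'\|_r\le Ce$. Taking $r=1$ proves (b). Taking $r=2$ proves (c), because the $L^j$ norm of a centred Gaussian quadratic form is at most $C_j$ times the Frobenius norm of its matrix. ∎

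The Fisher information at $\theta_0$ is $\mathcal I_{ab}=\frac12\operatorname{tr}(B_aB_b)$. Let $J_n=D^{-1}\mathcal ID^{-1}$, restricted to the estimable coordinates. For every design,
$$\mathcal I_{\tau^2a}=o(D_{\tau^2}D_a)\quad(a\ne\tau^2),\qquad\mathcal I_{a\psi}=o(D_aD_\psi)\quad(a\ne\psi,\ d\le4).\tag{10}$$
For the first bound, use $e_{\tau^2}(\infty)e_a(1)\le CR^{d/2}D_a$. For the second, with $a\ne\tau^2$, use $e_a(3)e_\psi(3/2)$. This is $O(R^{d/3}\log R)$ for $d\le3$ and $O(R^2)$ for $d=4$.

To state the limit of $J_n$, put
$$F(\lambda)=\Gamma(\lambda)\Gamma(2-\lambda)\int_Up(s)^\lambda ds,\qquad\lambda_k=\frac{d-2k}{2\alpha_0},\qquad c_*=\frac{\pi^{d/2}}{2\alpha_0(2\pi)^d\,\Gamma(d/2)} .$$
The function $F$ is finite and smooth on $(0,1)$.

**Theorem 2.2.** *Under Assumption 1, $cI\le J_n\le CI$. Under Assumption 2, $J_n$ converges to a positive definite block diagonal matrix $J$. Two of its blocks are*
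$$J_{\tau^2\tau^2}=\frac1{2\tau_0^4},\qquad J_{AA}=\frac{2\alpha_0^2\,c_*F(\lambda_0)}{d(d+2)}\,I .$$
*For $d\ge5$ the remaining block, in the order $(\beta,\nu,\psi)$, is*
$$c_*\begin{pmatrix}F(\lambda_0)&-F'(\lambda_0)/\alpha_0&-\alpha_0F(\lambda_1)\\-F'(\lambda_0)/\alpha_0&F''(\lambda_0)/\alpha_0^2&F'(\lambda_1)\\-\alpha_0F(\lambda_1)&F'(\lambda_1)&\alpha_0^2F(\lambda_2)\end{pmatrix}.$$
*For $d\le4$ the $(\beta,\nu)$ block is the upper left $2\times2$ corner of this matrix. For $d=4$ there is a separate block $J_{\psi\psi}=\alpha_0^2|S|/(16\pi^2)$.*

*Proof.* Suppose Assumption 2 holds. We have $\tau_0^2V_0^{-1}=I-B[1]$ and $\operatorname{tr}B[1]\le CR^d=o(n)$. Hence $\mathcal I_{\tau^2\tau^2}/n\to\int_Up/(2\tau_0^4)$, and $\int_U p=1$ for the full design. The other entries in this row vanish in the limit by (10).

Put $\xi=R\,\Omega_0^{-1/2}z$. The functions $\partial_\beta\log f$, $\partial_\nu\log f$, $\partial_{A_k}\log f$ and $R^2\partial_\psi\log f$ converge to
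$$1,\qquad-\log|z|^2,\qquad-\alpha_0z^\top E_kz/|z|^2,\qquad-\alpha_0|z|^{-2}.$$
By dominated convergence, the first three converge in the weighted space of Theorem 2.1(a), and so does the fourth if $d\ge5$. The limiting information is therefore a Gram matrix of linearly independent functions, and is positive definite.

To evaluate it, use polar coordinates and the beta integral:
$$\frac1{2(2\pi)^d}\int_U\int|z|^{2\alpha_0\lambda-d}\Big(\frac p{p+|z|^{2\alpha_0}}\Big)^2dz\,ds=c_*F(\lambda).$$
Each derivative in $\lambda$ inserts a factor $\alpha_0\log|z|^2$. On the unit sphere, $z^\top E_kz$ has mean zero and $(z^\top E_kz)(z^\top E_lz)$ has mean $2\delta_{kl}/\{d(d+2)\}$. This gives the stated entries. For $d=4$, the $\psi$ row follows from Theorem 2.1(b) and (10).

Now suppose only Assumption 1. The upper bound follows from Lemma 4(a) and (9). Discarding observations cannot increase Fisher information, so the lower bound follows from the preceding argument applied to the thinned design. ∎

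### 2.4. Consistency of the maximum likelihood estimator

When $\nu$ is unknown, the matrices $V_\theta$ are not uniformly comparable over $\Theta$. We localize the estimator through Hellinger affinities, in the manner of Ibragimov and Has'minskii (1981). Let $\Psi(\theta)=-\log E_0e^{\Lambda(\theta)/2}$.

**Lemma 5.** *Under Assumption 1, $\Psi(\theta)\ge cn^{1/(4\alpha_+)}$ for all $\theta\in\Theta\setminus\Theta_n$.*

*Proof.* Discarding observations cannot increase $\Psi$, so we work with the thinned design. If $l_j$ are the eigenvalues of $V_0^{-1}V_\theta$, then
$$\Psi=-\tfrac14\sum_j\log\Big\{1-\Big(\frac{l_j-1}{l_j+1}\Big)^2\Big\}\ge\tfrac14\operatorname{tr}\big[\{(V_\theta+V_0)^{-1}(V_\theta-V_0)\}^2\big].$$
Relabel $\{\theta,\theta_0\}$ as $\{\theta_1,\theta_2\}$ with $\nu_1\le\nu_2$. Then $f_2\le Cf_1$, so $V_1+V_2\le CV_1$. Computing $B[\cdot]$ at $\theta_1$, we get
$$\Psi\ge c\|X\|_2^2,\qquad X=aV_1^{-1}+B[u],\qquad a=\tau_2^2-\tau_1^2,\qquad u=f_2/f_1-1 .$$
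Put $R_1=R(\theta_1)$ and $N=R_1^d$. As in the proof of Theorem 2.2, $\|V_1^{-1}\|_2^2\ge cn$. Moreover $-1<u\le C$, and
$$\log(1+u)=b-(\nu_2-\nu_1)\log\frac{q_2}{R_1^2}+\alpha_1\log\frac{q_1}{q_2},\tag{11}$$
where $b=\log\{\kappa_2\gamma_{\nu_2}/(\kappa_1\gamma_{\nu_1})\}-2(\nu_2-\nu_1)\log R_1\le C$. Let
$$m=\min\{1,\ |b|+\nu_2-\nu_1+\|\Omega_2-\Omega_1\|_2\}.$$
If both $|a|$ and $m$ were below $n^{-2\delta}$, every coordinate of $\eta-\eta_0$ would be $O(n^{-2\delta}\log n)$, and $\theta$ would lie in $\Theta_n$. Two cases remain.

*Case 1: $|a|\ge n^{-2\delta}$.* Lemma 1(c) gives $\|B[u]\|_2\le CN^{1/2}\le Cn^{d/(4\alpha_-)}$. By the choice of $\delta$, this is $o(n^{1/2-2\delta})$. Hence $\|X\|_2^2\ge cn^{1-4\delta}\ge cn^{1/2}$, which suffices because $\alpha_+>1/2$.

*Case 2: $m\ge n^{-2\delta}$.* Then $m\ge cR_1^{-1/4}$. From (11) and $|u|\le C\min\{1,|\log(1+u)|\}$,
$$\frac{|u(R_1z)|}m\le C\big(1+\big|\log|z|\big|\big)+\frac{C\langle R_1z\rangle^{-2}}m\le C\big(1+\big|\log|z|\big|+|z|^{-1/4}\big).\tag{12}$$
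The last expression belongs to the weighted space of Theorem 2.1(a). We claim that every sequence of such $\theta$, with $n\to\infty$, has a subsequence along which $u(R_1z)/m$ converges pointwise on $\mathbb R^d\setminus\{0\}$ to a nonzero continuous function. First pass to a subsequence along which $\theta_1,\theta_2,m$ and $b\in[-\infty,C]$ converge.

If $\lim m>0$, then in terms of the limiting values the limit is
$$\{e^b(z^\top\Omega_1z)^{\alpha_1}(z^\top\Omega_2z)^{-\alpha_2}-1\}/m .$$
It vanishes identically only if $\alpha_1=\alpha_2$ and $\Omega_2=e^{b/\alpha_1}\Omega_1$. Since both determinants are one, this forces $b=0$ and $\Omega_1=\Omega_2$, contradicting $\lim m>0$.

If $\lim m=0$, we may assume that $(b,\nu_2-\nu_1,\Omega_2-\Omega_1)/m$ tends to some $(b',\nu',\Omega')\ne0$. The determinant constraint gives $\operatorname{tr}(\Omega_0^{-1}\Omega')=0$. Since $R_1^{-2}/m\to0$, the limit is
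$$b'-\nu'\log(z^\top\Omega_0z)-\alpha_0\,z^\top\Omega'z/z^\top\Omega_0z .$$
It vanishes identically only if $\nu'=0$ and $\alpha_0\Omega'=b'\Omega_0$. The trace condition then gives $(b',\nu',\Omega')=0$, a contradiction. The claim follows.

By the claim, (12) and Theorem 2.1(a), $\|B[u]\|_2^2\ge cm^2N$ uniformly in this case. By (12) and Lemma 1(c), $\|B[u]\|_1\le CmN$. Since $N=o(n)$,
$$\|X\|_2^2\ge ca^2n-C|a|mN+cm^2N\ge c'm^2N\ge c''n^{1/(4\alpha_+)} .\qquad∎$$

Define $\Lambda_0(\psi)=\Lambda(\eta_0,\psi)$ if $d\le3$, and $\Lambda_0=0$ if $d\ge4$.

**Theorem 2.3.** *Suppose Assumption 1 holds, and put $\varepsilon=1/(8\alpha_+)$. With $P_0$-probability $1-O(n^{-2})$,*
$$\sup_{\Theta\setminus\Theta_n}\Lambda\le-n^\varepsilon\qquad\text{and}\qquad\hat\theta\in\Theta_n .$$
*Consequently $(\hat\tau^2,\hat\kappa,\hat\nu,\hat\Omega)\to(\tau_0^2,\kappa_0,\nu_0,\Omega_0)$ almost surely.*

*Proof.* The event $|y|^2\le n^2$ fails with probability $O(n^{-2})$. The first derivatives of $V_\theta$ in the original parameters have norm $O(n)$, and $V_\theta^{-1}$ is bounded. So on this event $\Lambda$ is Lipschitz on $\Theta$ with constant $Cn^3$. Take an $n^{-4}$-net of $\Theta\setminus\Theta_n$, contained in that set and of polynomial cardinality. At each of its points, Markov's inequality and Lemma 5 give
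$$P_0\{\Lambda(\theta)\ge-2n^\varepsilon\}\le e^{n^\varepsilon-\Psi(\theta)}\le e^{-n^\varepsilon}.$$
A union bound proves the first assertion.

If $d\ge4$, then $\Lambda(\hat\theta)\ge\Lambda(\theta_0)=0$, so $\hat\theta\in\Theta_n$. If $d\le3$, then $\Lambda(\hat\theta)\ge\Lambda_0(\hat\phi^2)$. In this case $e_\psi(2)=O(1)$. By Lemma 4(b), $E_0\Lambda_0$ has a bounded second derivative, and it vanishes with its first derivative at $\psi_0$. By Lemma 4(c), the derivative of $\Lambda_0-E_0\Lambda_0$ is bounded in every $L^j(P_0)$. Integrating from $\psi_0$ gives
$$E_0\sup_\psi|\Lambda_0(\psi)|^j\le C_j\qquad\text{for every }j.\tag{13}$$
Hence $\Lambda(\hat\theta)>-n^\varepsilon$ with probability $1-O(n^{-2})$, and again $\hat\theta\in\Theta_n$. The Borel–Cantelli lemma completes the proof. ∎

### 2.5. Asymptotic normality of the maximum likelihood estimator

Restricting to the estimable coordinates, write
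$$x=D(\vartheta-\vartheta_0),\qquad\hat x=D(\hat\vartheta-\vartheta_0),\qquad\Delta_n=D^{-1}\nabla\Lambda(\vartheta_0).$$

**Lemma 6.** *Uniformly on $\Theta_n$,*
$$\Lambda(\vartheta)=\Lambda_0(\psi)+x^\top\Delta_n-\tfrac12x^\top J_nx+o_P(1+|x|^2).\tag{14}$$

*Proof.* Let $a,b$ be coordinates, at least one of them estimable. We show that
$$\sup_{\Theta_n}|\partial_a\partial_b\Lambda+\mathcal I_{ab}|=o_P(D_aD_b).\tag{15}$$

We begin with the mean. At $\vartheta_0$, $\partial_a\partial_bE_0\Lambda=-\mathcal I_{ab}$. By Lemma 4(b) with exponents $(2,2,\infty)$, its derivative in a coordinate of $\eta$ is $O(D_aD_b\log n)$, and these coordinates move by at most $n^{-\delta}$. By Lemma 4(b) with exponents $(3,3,3)$ and (9), its derivative in $\psi$ is at most $C(D_aD_b)^{2/3}e_\psi(3)$. Now
$$e_\psi(3)^3=\int\langle\xi\rangle^{-6}\rho=o(D_aD_b).$$
Indeed, the integral is always $O(D_\psi^2)$, it is $o(D_\psi^2)$ when $d\ge4$, and $D_\psi=o(D_a)$ for $a\neq\psi$. So the mean satisfies (15).

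Next let $Y=\partial_a\partial_b(\Lambda-E_0\Lambda)$, where $b$ is estimable. On a box with side lengths $l_i$, the fundamental theorem of calculus, applied in each variable, gives
$$\sup|Y|\le\sum_{\mathbf t}\Big(\prod_{i\in\mathbf t}l_i\Big)\operatorname{avg}|\partial_{\mathbf t}Y| .$$
Here $\mathbf t$ runs over all subsets of the coordinates, and the average is over the box. For $\Theta_n$ we have $l_ie_i(\infty)\le C$. Apply Lemma 4(c) with exponent $2$ for $a$ and $\infty$ for all other entries of the list. By (9),
$$E_0\sup|Y|\le CD_ae_b(\infty)=o(D_aD_b).$$
This proves (15).

For $d\ge4$, (14) is now Taylor's formula at $\vartheta_0$. For $d\le3$, expand in $\eta$ about $(\eta_0,\psi)$. By (15) with $b=\psi$, together with (10), $D^{-1}\nabla_\eta\Lambda(\eta_0,\psi)=\Delta_n+o_P(1)$ uniformly in $\psi$. This again gives (14). ∎

**Theorem 2.4.** *Let $d\ge1$ and suppose Assumption 1 holds. Under $P_0$,*
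$$\hat x=J_n^{-1}\Delta_n+o_P(1),\qquad J_n^{1/2}D(\hat\vartheta-\vartheta_0)\Rightarrow N(0,I).$$
*Under Assumption 2,*
$$D(\hat\vartheta-\vartheta_0)\Rightarrow N(0,J^{-1}),$$
*with $J$ given by Theorem 2.2.*

*Proof.* Let $v$ be a unit vector, and put $v_n=J_n^{-1/2}v$, which is bounded by Theorem 2.2. Then
$$v_n^\top\Delta_n=Z^\top MZ-\operatorname{tr}M,\qquad M=\tfrac12\sum_av_{n,a}B_a/D_a .$$
This variable has variance one, and $\|M\|_\infty\to0$ by Lemma 4(a) and (9). After diagonalizing $M$, Lyapunov's theorem gives $J_n^{-1/2}\Delta_n\Rightarrow N(0,I)$.

Put $x^*=J_n^{-1}\Delta_n=O_P(1)$. We have $D_an^{-\delta}\to\infty$ for the coordinates of $\eta$, and $D_\psi\to\infty$ when $d\ge4$. So, with probability tending to one, $x^*$ corresponds to a point of $\Theta_n$; when $d\le3$ we take its last coordinate to be $\hat\phi^2$. The likelihood at $\hat\theta$ is at least the likelihood at this point. By Theorem 2.3 and (14),
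$$\tfrac12(\hat x-x^*)^\top J_n(\hat x-x^*)\le o_P(1+|\hat x|^2+|x^*|^2).$$
Since $J_n\ge cI$, it follows that $\hat x-x^*=o_P(1)$. The remaining assertions follow from Theorem 2.2. ∎

For fixed $x$, with $\psi=\psi_0$ when $d\le3$, expansion (14) is local asymptotic normality. Under Assumption 2, Hájek's convolution theorem (van der Vaart, 1998, Chapter 8) shows that the limit law of any regular estimator is $N(0,J^{-1})$ convolved with another law. The maximum likelihood estimator is therefore efficient. For $d\le3$, nothing is lost asymptotically by not knowing $\phi_0$.

**Corollary 1.** *Suppose Assumption 2 holds, and evaluate $F$ and its derivatives at $\lambda_0$.*

*(a) In every dimension,*
$$\sqrt n(\hat\tau^2-\tau_0^2)\Rightarrow N(0,2\tau_0^4),\qquad R^{d/2}\hat A\Rightarrow N\Big(0,\frac{d(d+2)}{2\alpha_0^2c_*F}\,I\Big).$$

*(b) If $d\le4$ and $\nu$ is known, then $R^{d/2}(\hat\kappa/\kappa_0-1)\Rightarrow N(0,1/(c_*F))$.*

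*(c) If $d\le4$ and $\nu$ is estimated, then*
$$R^{d/2}\Big(\hat\nu-\nu_0,\ \frac{\hat\kappa/\kappa_0-1}{2\log R}\Big)\Rightarrow(\mathcal Z,\mathcal Z),\qquad\mathcal Z\sim N\Big(0,\frac{\alpha_0^2F}{c_*(FF''-F'^2)}\Big).$$

*(d) If $d=4$, then $\sqrt{\log n}\,(\hat\phi-\phi_0)\Rightarrow N\big(0,\,8\pi^2/(\alpha_0|S|\phi_0^2)\big)$.*

*Proof.* Invert the blocks of $J$ and apply the delta method. For (b) and (c), use
$$\log(\hat\kappa/\kappa_0)=\hat\beta+2(\hat\nu-\nu_0)\log R+O(|\hat\nu-\nu_0|).$$
For (d), use $\log R\sim\log n/(2\alpha_0)$. ∎

Part (b) gives the rate of Tang, Zhang and Banerjee (2021) unconditionally and under the true law. For $d=1$, $\nu=1/2$ and uniform sites on $[0,1]$, we have $c_*F=1/8$. The limiting variance of $n^{1/4}(\hat\kappa-\kappa_0)$ is then $4\sqrt2\,\tau_0\kappa_0^{3/2}$, in agreement with Chen, Simpson and Ying (2000).

### 2.6. Bayesian inference

**Theorem 2.5.** *Suppose Assumption 1 holds and the prior has a continuous positive density on $\Theta$ in the variables $(\tau^2,\kappa,\nu,A,\phi)$. Then the total variation distance between the posterior law of $x-\hat x$ and $N(0,J_n^{-1})$ tends to zero in $P_0$-probability.*

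*Proof.* The change to the coordinates $\vartheta$ has Jacobian $2\phi/\kappa$. Hence, uniformly on $\Theta_n$, the prior density of $\vartheta$ is $(1+o(1))g(\psi)$ for a continuous positive function $g$. By (14), the posterior density on $\Theta_n$ is proportional to
$$g(\psi)e^{\Lambda_0(\psi)}\exp\{x^\top\Delta_n-\tfrac12x^\top J_nx+o_P(1+|x|^2)\}.$$
The range of $x$ exhausts the whole space. On events of probability arbitrarily close to one, the last factor is at most $Ce^{-c|x|^2}$, and $\sup|\Lambda_0|$ is bounded by (13). If $d\ge4$, then $g(\psi)\to g(\psi_0)$ locally uniformly in $x$. If $d\le3$, then $\psi$ is a separate variable and can be integrated out.

By dominated convergence, the posterior law of $x$ conditional on $\Theta_n$ is within $o_P(1)$ of $N(J_n^{-1}\Delta_n,J_n^{-1})$ in total variation. The same bounds show that the prior integral of $e^\Lambda$ over $\Theta_n$ is at least $1/O_P(\det D)$. By Theorem 2.3, the integral over $\Theta\setminus\Theta_n$ is at most $e^{-n^\varepsilon}$ with probability tending to one. Since $\det D$ grows polynomially, the complement of $\Theta_n$ has negligible posterior mass. Finally, Theorem 2.4 allows us to recentre at $\hat x$. ∎

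## 3. Discussion

We have shown that the Matérn likelihood with a nugget behaves like that of a regular parametric model in all its microergodic directions, provided scale and smoothness are normalized jointly. The argument bypasses the eigenvalue conjectures of Tang, Zhang and Banerjee (2021) rather than deciding them. The sites need only be equidistributed at a scale finer than $1/R(\theta)$. This scale is much coarser than their typical spacing, which is why random and gridded designs with the same density have the same limit.

The explicit covariance also bears on design. For $d\le4$ and known $\nu$, the variances of $\hat\kappa$ and $\hat A$ are inversely proportional to $\int p^{\lambda_0}$. Since $\lambda_0<1$, Jensen's inequality shows that the uniform density minimizes them.

Our results assume a compact parameter set, a positive nugget, Gaussian errors and a known trend. They do not cover tapered or Vecchia likelihoods, or prediction with estimated parameters. A natural next problem is a nugget that shrinks with $n$, which would connect the present regime with the noiseless one of Simas and Wallin (2026).

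## References

Anderes, E. (2010). On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* 38, 870–893.

Avron, H., Kapralov, M., Musco, C., Musco, C., Velingker, A. and Zandieh, A. (2017). Random Fourier features for kernel ridge regression: approximation bounds and statistical guarantees. *ICML*; arXiv:1804.09893.

Bolin, D. and Kirchner, K. (2023). Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators. *Bernoulli* 29.

Brouste, A. and Fukasawa, M. (2018). Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. *Ann. Statist.* 46.

Castruccio, S. (2026). A general framework for identifiability and estimation of microergodic parameters: the Matérn model and beyond. arXiv:2612.10006.

Chen, H.-S., Simpson, D. G. and Ying, Z. (2000). Infill asymptotics for a stochastic process model with measurement error. *Statist. Sinica* 10, 141–156.

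Chen, Y. and Yang, Y. (2021). Fast statistical leverage score approximation in kernel ridge regression. arXiv:2103.05238.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer.

Kaufman, C. G. and Shaby, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* 100, 473–484.

Li, C., Sun, S. and Zhu, Y. (2024). Fixed-domain posterior contraction rates for spatial Gaussian process model with nugget. *J. Amer. Statist. Assoc.* 119, 1336–1347.

Loh, W.-L. and Sun, S. (2023). Estimating the parameters of some common Gaussian random fields with nugget under fixed-domain asymptotics. *Bernoulli* 29, 2519–2543.

Pillai, N. S. (2026). Microergodicity implies orthogonality of Matérn fields on bounded domains in $\mathbb R^4$. arXiv:2603.23959.

Qaqish, A., Banerjee, S. and Li, D. (2026a). Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with an RBF kernel. arXiv:2610.10080.

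Qaqish, A. et al. (2026b). Work on the Matérn model with measurement error, as cited in Castruccio (2026).

Simas, A. B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer.

Tang, W., Zhang, L. and Banerjee, S. (2021). On identifiability and consistency of the nugget in Gaussian spatial process models. *J. R. Stat. Soc. B* 83; arXiv:1908.05726.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wendland, H. (2005). *Scattered Data Approximation*. Cambridge University Press.

Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* 99, 250–261.
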